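# Long-lived localization and its breakdown in many-body two-dimensional Aubry-André models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 80 sites and 100 hopping times have suggested that interacting bosons in the separable and nonseparable two-dimensional Aubry-André potentials are both many-body localized at strong potential $W$, and that localization coexists with transport along weak potential lines. We treat both models rigorously in the thermodynamic limit and find that they behave differently. Both potentials have exact many-body degeneracies. In the nonseparable model these are lifted at second order in the hopping $J$. For every initial state, all but a vanishing fraction of the occupations then stay frozen up to times $\exp[c\ln^{3/2}(W/J)]$. A zero-potential line nevertheless carries a finite density of particles ballistically over distances $\sqrt{W/J}$, up to logarithms. In the separable model the degeneracies survive, and ring exchange relaxes the density on the time scale $W^2/(VJ^2)$, where $V$ is the interaction. We derive the exact scaling function for the complete decay of a periodic pattern. We also prove that the infinite-time memory of random patterns stays bounded away from one as $W\to\infty$.

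## I. Introduction

Many-body localization (MBL) allows an isolated interacting system to remember its initial state. In random systems beyond one dimension, rare weakly disordered regions are expected to destroy it through avalanches [1]. Quasiperiodic potentials have no such regions, and MBL has been argued to be stable for generic potentials of this kind in two dimensions (2D) [2,3]. Cold-atom experiments observe slow relaxation in 2D quasiperiodic potentials [4,5], most recently on $24\times24$ sites over 1500 hopping times.

Štrkalj, Doggen and Castelnovo [6] simulated the separable and nonseparable 2D Aubry-André (AA) models. In both, they found that the imbalance stops decaying for $W/J\gtrsim30$. They also found transport along the weak potential lines (WPLs) known from the single-particle problem [7]. They left open what happens in larger systems and at later times.

Rigorous results on slow dynamics are available for related models. De Roeck *et al.* proved quasi-localization in random chains [8]. McDonough, Lemm and Lucas obtained a prethermal MBL regime in any dimension for non-resonant potentials, including incommensurate ones [9]. For AA chains, Sun proved that propagation is suppressed by a factor $\exp[-c\ln^{1+\mu}(W/J)]$, with $\mu<1/2$, after excluding a small set of frequencies [10]. These results rest on a non-resonance condition for the unperturbed energies. As we explain below, both potentials of Ref. [6] are exactly resonant everywhere on the lattice.

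In this work we determine the effect of these resonances, for the Hamiltonian and golden-mean frequency of Ref. [6]. In the nonseparable model we prove localization for times longer than any power of $W/J$, together with ballistic transport along a WPL. In the separable model we prove that density patterns relax in a time proportional to $W^2$, and that no conserved operators approach the site occupations as $W\to\infty$. The model whose single-particle states are all localized is thus the one with the shorter many-body memory.

Section II defines the models, Sec. III describes their degeneracies, and Sec. IV introduces our observables and methods. Sections V and VI state the results, which are discussed in Sec. VII. The appendices contain the proofs.

## II. Model

We consider hard-core bosons on an $L\times L$ square lattice with open boundaries and sites $r=(x,y)$:

$$
\begin{gathered}
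H=Wu+T+VD,\qquad u=\sum_r u_rn_r,\\
T=-\frac J2\sum_{\langle rq\rangle}(b_r^\dagger b_q+{\rm h.c.}),\qquad D=\sum_{\langle rq\rangle}n_rn_q .
\end{gathered}\tag{1}
$$

Let $b=2/(1+\sqrt5)$, $\omega=2\pi b$, $\theta_x=\omega x+\alpha$ and $\phi_y=\omega y+\beta$. The separable and nonseparable potentials are

$$
u^{\rm S}_{x,y}=\cos\theta_x+\cos\phi_y,\qquad u^{\rm NS}_{x,y}=2\cos\theta_x\cos\phi_y. \tag{2}
$$

We set $\hbar=J=1$ and $\epsilon=1/W$. The interaction $V>0$ is arbitrary but fixed; Ref. [6] uses $V=1$. Constants $c,C$ may depend on $V$, but never on $W$, $L$ or the initial state.

We use three standard arithmetic facts.

(i) The *local phases* $(\theta_x,\phi_y)$ are equidistributed on the torus for all $\alpha,\beta$, also on sublattices. The asymptotic fraction of sites with local phases in a closed (open) set is therefore at most (at least) its normalized measure.

(ii) $|\sin m\omega|\ge c/|m|$ for every integer $m\neq0$.

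(iii) $z=e^{i\omega}=(-1)^{2b}$ is transcendental, by the Gelfond-Schneider theorem.

## III. Degeneracies of the potentials

For all sites and phases,

$$
\begin{aligned}
u^{\rm S}_{x,y}+u^{\rm S}_{x+1,y+1}&=u^{\rm S}_{x+1,y}+u^{\rm S}_{x,y+1},\\
u^{\rm NS}_{x-1,y}+u^{\rm NS}_{x+1,y}&=u^{\rm NS}_{x,y-1}+u^{\rm NS}_{x,y+1}.
\end{aligned}\tag{3}
$$

In each model, two particles can therefore move at no cost in potential energy. For suitable surroundings the interaction energy is unchanged as well. Perturbation theory around $Wu+VD$ then meets vanishing denominators.

The outcome is decided by the second-order level shift $\epsilon E$, where

$$
E=\frac14\sum_{\langle rq\rangle}\frac{n_r-n_q}{u_r-u_q}. \tag{4}
$$

On a horizontal bond,

$$
u_{x,y}-u_{x+1,y}=
\begin{cases}2\sin(\pi b)\sin\theta_{x+1/2}&\text{(S)},\\ 4\sin(\pi b)\sin\theta_{x+1/2}\cos\phi_y&\text{(NS)},\end{cases}\tag{5}
$$

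and the expressions for vertical bonds are analogous.

In the separable model, $E$ is again a separable potential, so the degeneracy survives. In the nonseparable model, each bond contributes its own pair of poles as a function of $(\alpha,\beta)$. These cannot cancel, and $E$ lifts every degeneracy. Removing a degeneracy with part of the perturbation is an old idea in celestial mechanics [11]. Here the poles make it quantitative for processes of arbitrarily high order.

## IV. Observables and methods

Let $\sigma_r=2n_r-1$. For an initial Fock state with values $\sigma_r(0)=\pm1$, the imbalance is

$$
\mathcal I(\tau)=\frac1{L^2}\sum_r\sigma_r(0)\langle\sigma_r(\tau)\rangle. \tag{6}
$$

For the checkerboard state, this is the observable of Ref. [6].

We construct unitary transformations inside a square box $B$. Let $H_B$ contain the terms of $H$ lying in $B$, and restrict $u,T,D,E$ in the same way.

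A *move* is an operator $|m\rangle\langle m'|$ between Fock configurations on a connected set $Y\subset B$. We require $Y$ to contain all neighbors in $B$ of every site where $m$ and $m'$ differ. A move has a definite *transfer* $\nu=m-m'$ and changes $D$ by a definite integer $k$. It is thus an eigenoperator of commutation with $u$, $D$ and $E$.

An operator has *size* at most $p$ if it is a linear combination of moves with $|Y|\le p$. The hopping has size at most 8. Sizes at most add under commutation, and they do not grow under commutation with $u$, $D$ or $E$.

We first remove the hopping to second order. Define

$$
S_1=\sum_{r,q}a_{rq}\,b_r^\dagger b_q,\qquad a_{rq}=-\frac1{2(u_r-u_q)}, \tag{7}
$$

summed over ordered pairs of neighbors, so that $[S_1,u]=-T$. Choose $S_2$ so that $[S_2,u]$ cancels the off-diagonal part of $V[S_1,D]+\frac12[S_1,T]$. That part only moves one particle by one or two steps, and the diagonal part equals $E$. With $S(\lambda)=\lambda S_1+\lambda^2S_2$ and $K=T+VD$,

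$$
e^{S(\lambda)}(u+\lambda K)e^{-S(\lambda)}=u+\lambda VD+\lambda^2E+\sum_{j\ge3}\lambda^jP_j, \tag{8}
$$

where $P_j$ has size at most $8j$. At $\lambda=\epsilon$, this is a unitary transformation of $H_B/W$.

## V. Many-body properties

### A. Long-lived localization in the nonseparable model

**Theorem 1.** *For all sufficiently large $W$ there is a closed set of phases, of measure at most $e^{-\sqrt{\ln W}}$, with the following property. If the local phases of a site $r$ lie outside this set, and $r$ is farther than $\sqrt{\ln W}$ from the edge, then*

$$
\|n_r(\tau)-n_r\|\le3W^{-1/2} \tag{9}
$$

*for $|\tau|\le\exp(c\ln^{3/2}W)$. At these times, for all $\alpha,\beta$ and all initial Fock states,*

$$
\liminf_{L\to\infty}\mathcal I(\tau)\ge1-2e^{-\sqrt{\ln W}}-6W^{-1/2}. \tag{10}
$$

The proof is in App. B. Equation (9) is an operator-norm bound, so it holds even if the WPLs and all other exceptional regions are fully thermal. Any avalanche they start can reach only a vanishing fraction of the system within this time.

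### B. Ring exchange in the separable model

The relevant time scale of the separable model is

$$
\tau_*=4\sin^2(\pi b)\,\frac{W^2}{VJ^2}. \tag{11}
$$

To expose it, consider the *plaquette pattern*. It has period four in both directions, and only the sites $(0,0)$ and $(1,1)$ of each cell are occupied. Its imbalance is the average over cells

$$
\mathcal I_\square(\tau)=\tfrac12\,\overline{\langle n_{0,0}+n_{1,1}-n_{1,0}-n_{0,1}\rangle}. \tag{12}
$$

We also consider $\mathcal I_\infty(\tau)$, the average of Eq. (6) over all initial Fock states. This is the infinite-temperature autocorrelation of the density.

**Theorem 2.** *The following hold for all $\alpha,\beta$. In (a) and (b), $L\to\infty$ is taken first.*

*(a) If $\tau/\tau_*\to0$ as $W\to\infty$, then $\mathcal I(\tau)\to1$ for every initial Fock state.*

*(b) For the plaquette pattern and every $s\ge0$,*

$$
\lim_{W\to\infty}\mathcal I_\square(s\tau_*)={\rm Re}\left[{\rm erfc}^2\!\left(e^{-i\pi/4}\sqrt s\right)\right]. \tag{13}
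$$

*(c) There are $c_*,C_*>0$ such that, for all large $W$ and $L$,*

$$
\frac1\Theta\int_0^\infty e^{-\tau/\Theta}\,\mathcal I_\infty(\tau)\,d\tau\le1-c_* \tag{14}
$$

*for every $\Theta\ge C_*\tau_*$, including $\Theta\to\infty$. On a fraction of the sites that is bounded below independently of $W$, every conserved operator has normalized overlap at most $1-c$ with $\sigma_r$.*

The proof is in App. A. The function (13) behaves as $1-\sqrt{8s/\pi}$ for small $s$ and as $-\sin(2s)/(\pi s)$ for large $s$, so the pattern is lost completely. Together, (a) and (b) show that the scale $W^2$ is sharp.

Part (c) holds at infinite time. It rules out the usual strong-potential picture of MBL, in which local integrals of motion tend to the site occupations as $W\to\infty$.

The mechanism is ring exchange between the two diagonals of a plaquette, with amplitude $V\epsilon^2\kappa_\square$, where

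$$
\kappa_\square=\frac1{8\sin^2(\pi b)}\left(\frac1{\sin^2\theta_{x+1/2}}+\frac1{\sin^2\phi_{y+1/2}}\right). \tag{15}
$$

Ring exchange conserves the particle number of every row and column [12]. It has been engineered in optical superlattices [13], and its generation by a tilt and a nearest-neighbor interaction was described in Ref. [14]. Here it appears without tuning, on every plaquette.

Two features hide this process in the simulations of Ref. [6]. First, $\tau_*\approx9\times10^3$ at $W=50$ and $V=1$. Second, the two periodic states used there are insensitive to it at this order. The columnar state has no flippable plaquette, and a flip in the checkerboard costs $4V$.

## VI. Weak potential lines

We return to the nonseparable model and set $\cos\phi_0=0$, so that the potential vanishes on the row $y=0$. Let $\ell=\lfloor W^{1/2}/\ln^2W\rfloor$. For a segment of this row, labeled by $|x|\le\ell$, define

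$$
\begin{aligned}
H_{\rm line}={}&\sum_x\Big[-\tfrac12(b_{x,0}^\dagger b_{x+1,0}+{\rm h.c.})+Vn_{x,0}n_{x+1,0}\Big]\\
&+V\sum_x(n_{x,1}+n_{x,-1})\,n_{x,0}.
\end{aligned}\tag{16}
$$

This is an XXZ chain in the static field of the two adjacent rows.

**Theorem 3.** *Let $W$ be large, and consider sites away from the edge.*

*(a) For all but a fraction $C/\ln W$ of the segments, the following holds for $|\tau|\le c\ell$. Every observable $Q$ on the central half of the segment evolves as under $H_{\rm line}$, up to an error $C\|Q\|/\ln^2W$ in norm. The occupations $n_{x,\pm1}$ change by at most $C/\ln^2W$.*

*(b) Suppose that $n_{x,1}+n_{x,-1}$ is initially constant along such a segment. Then there is a quarter-filled cloud on the line, with a particle number proportional to $\ell$, that moves ballistically. At a time $\tau$ proportional to $\ell$, the mean distance of its particles from the center is at least $c\tau$ and at least twice the initial length of the cloud. The state of the remaining sites is arbitrary.*

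*(c) Fix a row with $|y|>50$ and put $N=\lfloor(|y|-1)/25\rfloor$. All its sites, except a fraction that vanishes as $W\to\infty$, obey Eq. (9) for $|\tau|\le W^{(N-1)/2}$.*

The proof is in App. C. The condition in (b) is met, for example, by opposite half-filled density waves on the two sides of the line. Theorems 1 and 3 establish the coexistence of localization and transport reported in Ref. [6], on length and time scales that diverge with $W$. Part (c) shows that the time needed for a WPL to melt a row is at least a power of $W$ whose exponent grows linearly with the distance.

## VII. Discussion and conclusions

The two AA models, which look alike over 100 hopping times, have parametrically different lifetimes. The nonseparable model retains every density pattern for longer than any power of $W$, despite its conducting lines. The separable model can lose a pattern entirely in a time proportional to $W^2$, although it is localized in the single-particle sector. The difference lies in whether the level shifts (4) inherit the degeneracies of the potential.

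The results have limits. They are asymptotic, and the threshold for $W$ in Theorem 1 is far too large to locate the crossover seen near $W=30$. We do not prove MBL at infinite time in the nonseparable model, where avalanches from the WPLs may eventually prevail [3,6]. Transport is established only up to distances of order $\ell$. In the separable model, we do not exclude integrals of motion that remain spread over several sites, nor do we determine the fate of the checkerboard and columnar states beyond $\tau_*$.

Equation (13) has no free parameters and can be tested. Extrapolated to $W=30$ and $V=1$, it gives $\mathcal I_\square\approx0.7$ at $\tau=100$, within the time window of Ref. [6].

The first identity in Eq. (3) holds for every potential $f(x)+g(y)$, including the nominal potentials of Refs. [4,5]. Those experiments have on-site interactions, which our theorems do not cover. They start from stripes, however, and patterns with flippable plaquettes would give a more stringent test of localization.

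## Appendix A: Details of the separable model

### 1. Effective Hamiltonian

Call a transfer *resonant* if it sums to zero on every row and column, and let $\mathcal P$ keep the resonant moves of an operator. For any other transfer, $\sum_r\nu_ru_r$ is a nonzero trigonometric polynomial in $(\alpha,\beta)$, by (iii). Call the phases *generic* if none of these countably many polynomials vanishes. Almost all phases are generic.

Fix generic phases and a box $B$ independent of $W$. In this appendix, constants may depend on both, but they are uniform on a neighborhood of the phases.

Adding a term $\lambda^3S_3$ to $S$ removes the nonresonant part of

$$
\begin{aligned}
P_3={}&[S_2,K]+\tfrac12[S_1,[S_1,K]]+\tfrac12[S_1,[S_2,u]]\\
&-\tfrac12[S_2,T]-\tfrac16[S_1,[S_1,T]].
\end{aligned}
$$

Write $S_2=S_2'+S_2''$, where $[S_2',u]=-V[S_1,D]$ and $S_2''$ consists of two-step moves of one particle. A resonant move needs an even number of hops, because each hop changes $\sum_r(x+y)n_r$ by $\pm1$. The two-hop part of $P_3$ is

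$$\tfrac12[S_2',T]+V[S_2'',D],$$

and its second term is nonresonant. Using $T=[u,S_1]$, $\mathcal P[u,\cdot\,]=0$ and the Jacobi identity, we obtain

$$
\mathcal PP_3=VZ,\qquad Z=\tfrac12\mathcal P[S_1,[S_1,D]].
$$

Now $[S_1,n_r]=-\sum_qa_{rq}(b_r^\dagger b_q+{\rm h.c.})$, and the diagonal part of $\frac12[S_1,[S_1,n_r]]$ is $\sum_qa_{rq}^2(n_q-n_r)$. Apply the Leibniz rule to each term $n_rn_{r'}$ of $D$.

Resonant off-diagonal terms arise only from $[S_1,n_r][S_1,n_{r'}]$, when the two hops lie on opposite sides of a plaquette. By separability these hops have equal coefficients, so each side $\langle rr'\rangle$ contributes $a_{rq}^2$. The diagonal terms with both hops on $\langle rr'\rangle$ itself cancel. Hence

$$
Z=\sum_\square\kappa_\square X_\square+\sum_r\sum_{q\ne r'}a_{rq}^2\,n_{r'}(n_q-n_r). \tag{A1}
$$

Here $q,r'$ run over neighbors of $r$, and $X_\square$ exchanges the two configurations in which exactly one diagonal of the plaquette is occupied. The coefficient $\kappa_\square$ is the sum of $a_{rq}^2$ over the four sides, which is Eq. (15).

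We have shown that, with $S$ evaluated at $\lambda=\epsilon$,

$$e^SH_Be^{-S}=Wu+VD+\epsilon E+V\epsilon^2Z+O(\epsilon^3).$$

Let $Q$ commute with $u,D,E$ and be supported farther than 20 sites from the boundary of $B$. Through order $\epsilon^2$, the transformed bonds leaving $B$ do not reach $Q$. Therefore $\tilde Q=e^{-S}Qe^S$ satisfies

$$
\tilde Q=Q+O(\epsilon),\qquad i[H,\tilde Q]=V\epsilon^2\big(i[Z,Q]+O(\epsilon)\big) \tag{A2}
$$

in norm, uniformly in $L$. In terms of the slow time $t=V\epsilon^2\tau$, every state obeys

$$
\langle Q\rangle_t-\langle Q\rangle_0=\int_0^t\langle i[Z,Q]\rangle_{t'}\,dt'+O\big(\epsilon(1+t)\big). \tag{A3}
$$

Taking $Q=n_r$ bounds the change of the occupation by $C(t+\epsilon)$. Finitely many neighborhoods of generic phases cover a set of measure arbitrarily close to one. Fact (i) then proves Theorem 2(a).

### 2. Decay of the plaquette pattern

Consider the plaquette $\{0,1\}^2$ at generic phases, and let $t$ range over a bounded interval. Each of the 20 sites at lattice distance one or two from the plaquette lies in a column or row with index $-2,-1,2$ or $3$. These columns and rows are initially empty. We first show that the 20 sites stay empty.

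Fix one such column $x_0$. Call the cut between rows $y$ and $y+1$ *slow* if $|\sin\phi_{y+1/2}|>1/2$. There are infinitely many slow cuts in both directions. The plaquettes that touch column $x_0$ at a slow cut have $\kappa_\square\le\kappa_0$, where $\kappa_0$ does not depend on the cut.

Let $Q=\sum_yw_yn_{x_0,y}$, with $w_y=1$ for $|y|\le3$. Going outward in each direction, halve the weight at each of the next $m$ slow cuts, and set it to zero at the following one. Choose $B$ large enough for Eq. (A3) to apply.

Only plaquettes at these cuts contribute to $[Z,Q]$, two for each cut. Each contributes at most

$$\kappa_0|w_{y+1}-w_y|\,\langle n_{x_0,y}+n_{x_0,y+1}\rangle,$$

because a flippable plaquette has a particle in column $x_0$. Except at the two outermost cuts, $|w_{y+1}-w_y|\le\min(w_y,w_{y+1})$. Thus

$$|\langle i[Z,Q]\rangle|\le4\kappa_0\langle Q\rangle+C\kappa_02^{-m}.$$

Since $\langle Q\rangle_0=0$, Eq. (A3) and Grönwall's inequality give

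$$\langle Q\rangle_t\le Ce^{4\kappa_0t}\left[2^{-m}+C_m\epsilon(1+t)\right],$$

with $C$ and $\kappa_0$ independent of $m$. Let $\epsilon\to0$ and then $m\to\infty$. Rows are treated identically. Hence $\langle\Pi\rangle_t\to1$, where $\Pi$ projects on the 20 sites being empty.

Next, let $\mu^0,\mu^x,\mu^y,\mu^z$ be the identity and Pauli matrices on the two flippable configurations of the plaquette, with $\mu^z=1$ initially. Extend them by zero to the other configurations, and multiply them by the projector on the eight adjacent sites being empty. These operators commute with $u,D,E$ and $\Pi$.

Any other ring exchange that overlaps them flips one of the eight adjacent sites, so it vanishes between two factors $\Pi$. On the range of $\Pi$, the diagonal part of Eq. (A1) takes the same value on both configurations. Consequently,

$$
\Pi[Z,\mu^a]\Pi=\kappa_\square[\mu^x,\mu^a]\Pi.
$$

Equation (A3) therefore closes, up to errors $O(\epsilon)+O(\sqrt{1-\langle\Pi\rangle})$. Its solution is $\langle\mu^0\rangle_t\to1$ and $\langle\mu^z\rangle_t\to\cos(2\kappa_\square t)$. On the range of $\mu^0$, the observable in Eq. (12) equals $\mu^z$.

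For any tolerance, this approximation holds uniformly on a neighborhood of the generic phases. Averaging over cells with (i) gives

$$
\mathcal I_\square(s\tau_*)\to{\rm Re}\left[\frac2\pi\int_0^{\pi/2}e^{is/\sin^2\theta}\,d\theta\right]^2.
$$

Craig's formula [15] states that ${\rm erfc}\,\zeta=\frac2\pi\int_0^{\pi/2}e^{-\zeta^2/\sin^2\theta}d\theta$ for $\zeta\ge0$. It extends to $|\arg\zeta|\le\pi/4$ by analyticity and continuity. This proves Theorem 2(b).

### 3. Memory at infinite time

Let ${\rm tr}$ be the normalized trace and $\|\cdot\|_2$ the associated norm. Put $\sigma=\sigma_{0,0}$ and $\bar\sigma=\Theta^{-1}\int_0^\infty e^{-\tau/\Theta}\sigma(\tau)\,d\tau$. This average multiplies the component of frequency $\varpi$ by $(1-i\varpi\Theta)^{-1}$. Hence

$$
{\rm tr}(\bar\sigma\sigma)=\|\bar\sigma\|_2^2=1-\|\sigma-\bar\sigma\|_2^2. \tag{A4}
$$

Take $F=i[H,\tilde\mu^y]/(V\epsilon^2)$. By Eq. (A2), $F=i[Z,\mu^y]+O(\epsilon)$, so $\|F\|\le C$. Only the ring exchange on the plaquette itself contributes to the trace of $\sigma[Z,\mu^y]$. Therefore

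$$
{\rm tr}(\sigma F)=-2\kappa_\square\,{\rm tr}\,\mu^0+O(\epsilon)=-2^{-10}\kappa_\square+O(\epsilon).
$$

Since $F$ is a time derivative, integration by parts gives $|{\rm tr}(\bar\sigma F)|\le2/(V\epsilon^2\Theta)$. The Cauchy-Schwarz inequality now yields $\|\sigma-\bar\sigma\|_2\ge c_1>0$ for large $W$ and $\Theta\ge C_*\tau_*$.

This bound is uniform on an open set of local phases that does not depend on $W$. By (i), it holds on a positive fraction of the sites. The left side of Eq. (14) is the site average of Eq. (A4), which never exceeds one, so Eq. (14) follows.

Finally, as in Mazur's inequality [16], a conserved $Q$ with $\|Q\|_2=1$ obeys $|{\rm tr}(Q\sigma)|=|{\rm tr}(Q\bar\sigma)|\le(1-c_1^2)^{1/2}$. This completes the proof of Theorem 2(c). ∎

## Appendix B: Details of the nonseparable model

Place the site of interest at the origin $o$. Let $N=\lfloor a\sqrt{\ln W}\rfloor$, where $a<1/25$ is a small constant fixed below. Let $B=[-R,R]^2$ with $R=25N$.

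We include the level shifts in the unperturbed operator,

$$G=\epsilon^{-2}u+\epsilon^{-1}VD+E.$$

A move with labels $(\nu,k)$ changes $G$ by

$$
F_{\nu,k}=\epsilon^{-2}\sum_r\nu_ru_r+\epsilon^{-1}Vk+\frac14\sum_{\langle rq\rangle\subset B}\frac{\nu_r-\nu_q}{u_r-u_q}. \tag{B1}
$$

We only need moves of size at most $24N$. The number of connected sets grows exponentially with their size, so there are at most $C_1^N$ such pairs $(\nu,k)$.

### 1. Small denominators

We use the Turán-Nazarov inequality [17], which Ref. [10] applies to the frequency and we apply to the phases. If $p$ is a trigonometric polynomial of degree at most $d$, and $\mathcal E$ is a subset of the circle with normalized measure $|\mathcal E|>0$, then

$$\sup|p|\le(14/|\mathcal E|)^{2d}\sup_{\mathcal E}|p|.$$

Thus $|p|\le\gamma\sup|p|$ on a set of measure at most $14\gamma^{1/(2d)}$.

For a polynomial $\Psi(\alpha,\beta)$ of degree at most $d$ in each variable, apply this with threshold $\gamma^{1/2}$ twice: first in $\beta$, on a line through a maximum of $|\Psi|$, and then in $\alpha$. This gives

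$$
\big|\{|\Psi|\le\gamma\sup|\Psi|\}\big|\le28\,\gamma^{1/(4d)}. \tag{B2}
$$

To clear the poles of Eq. (B1), define

$$
\Phi=\prod_{j=-R}^{R}\cos\theta_j\cos\phi_j\prod_{j=-R}^{R-1}\sin\theta_{j+1/2}\sin\phi_{j+1/2}.
$$

By Eq. (5), $\Psi_{\nu,k}=\Phi F_{\nu,k}$ is a trigonometric polynomial of degree at most $d=4R+2$ in each phase. Also $|F_{\nu,k}|\ge|\Psi_{\nu,k}|$.

Let $\nu\ne0$. Its support is too small to fill a row of $B$, so $\nu_r\ne\nu_q$ on some horizontal bond from $(x,y)$ to $(x+1,y)$. Evaluate $\Psi_{\nu,k}$ at phases where $\sin\theta_{x+1/2}=\cos\phi_y=0$. Only this bond cancels both vanishing factors of $\Phi$, so every other term of Eq. (B1) drops out.

Each of the $8R$ remaining factors has modulus $|\sin(m\omega/2)|$ or $|\cos(m\omega/2)|$, with $1\le|m|\le4R+1$. Both are at least $\frac12|\sin m\omega|\ge c/R$. Hence

$$
\sup|\Psi_{\nu,k}|\ge\tfrac1{16}(c/R)^{8R}, \tag{B3}
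$$

independently of $\epsilon$ and $k$.

Put $\eta=\epsilon^{1/10}$ and $\delta=\epsilon^{1/100}$. We exclude the phases for which either

- $|\Psi_{\nu,k}|\le\eta$ for one of the pairs with $\nu\neq0$, or
- $|u_r-u_q|\le\delta$ for two distinct sites of $B$ at distance at most two.

The excluded set is closed. Each difference $u_r-u_q$ above has degree one and supremum at least $c$. By Eqs. (B2) and (B3), the excluded measure is at most

$$
C_1^N\,CR\,e^{-\ln W/(40d)}+CR^2\delta^{1/4}.
$$

Since $d\le102a\sqrt{\ln W}$, this is below $e^{-\sqrt{\ln W}}$ for small enough $a$ and large $W$. From now on, the phases lie outside the excluded set.

### 2. Normal form

The quantities $\|u\|$, $\|K\|$, $\|S_1\|$ and $\|S_2\|^{1/2}$ are all bounded by $M=CR^2/\delta$. Cauchy's estimate on the circle $|\lambda|=1/(4M)$ gives $\|P_j\|\le(4M)^{j+1}$. Define $Y_0(\lambda)=\sum_{j\ge1}\lambda^jP_{j+2}$, so that

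$$
e^{S(\epsilon)}H_Be^{-S(\epsilon)}=\epsilon\,[G+Y_0(\epsilon)].
$$

The coefficient of $\lambda^j$ in $Y_0$ has size at most $8(j+2)\le24j$. We keep $G$ fixed and treat $\lambda$ as a complex variable in the disk $|\lambda|\le\rho=\epsilon^{1/2}$.

Suppose that $Y_{j-1}$ is diagonal through order $\lambda^{j-1}$, and that its coefficient of each $\lambda^i$ has size at most $24i$. Let $X$ be its coefficient of $\lambda^j$, with components $X_{\nu,k}$. Set

$$
A_j=\sum_{\nu\ne0,\,k}\frac{X_{\nu,k}}{F_{\nu,k}},\qquad
G+Y_j=e^{\lambda^jA_j}(G+Y_{j-1})e^{-\lambda^jA_j}.
$$

Then $A_j$ is anti-Hermitian, and $[A_j,G]$ cancels the off-diagonal part of $X$. So $Y_j$ is diagonal through order $\lambda^j$ and obeys the same size bounds. We iterate up to $j=N$.

Each $X_{\nu,k}$ is a Fourier component of $X$ under the unitary group generated by the $n_r$ and $D$, so $\|X_{\nu,k}\|\le\|X\|$. Hence $\|A_j\|\le\Gamma\|X\|$ with $\Gamma=C_1^N/\eta$.

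Let $m_j$ be the supremum of $\|Y_j\|$ on the disk. Cauchy's estimate gives

$$\|\lambda^jA_j\|\le\Gamma m_{j-1},\qquad\|[\lambda^jA_j,G]\|\le2m_{j-1}.$$

Therefore $m_j\le3e^{2\Gamma m_{j-1}}m_{j-1}\le6m_{j-1}$, as long as $\Gamma m_{j-1}\le1/3$.

For large $W$ we have $m_0\le2(4M)^4\rho\le\epsilon^{2/5}$, while $(6C_1)^N=\epsilon^{-o(1)}$. By induction, $\Gamma m_j\le\epsilon^{1/4}$ for all $j\le N$.

### 3. The almost conserved occupation

Define

$$
\Omega(\lambda)=e^{\lambda^NA_N}\cdots e^{\lambda A_1}e^{S(\lambda)},\qquad Q(\lambda)=\Omega(\lambda)^{-1}n_o\,\Omega(\lambda).
$$

On the disk, the norms of the exponents sum to $o(1)$, so $\|Q(\lambda)-n_o\|\le1$. The Schwarz lemma gives $\|Q(\epsilon)-n_o\|\le\epsilon/\rho=\epsilon^{1/2}$.

The commutator $[Y_N(\lambda),n_o]$ is $O(\lambda^{N+1})$ and is bounded by one on the disk. Since $\Omega(\epsilon)$ is unitary, the Schwarz lemma gives $\|[H_B,Q(\epsilon)]\|\le\epsilon^{(N+3)/2}$.

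Through order $\lambda^N$, the coefficients of $Q$ are supported within distance $24N<R$ of $o$. Hence $[H-H_B,Q(\lambda)]$ is also $O(\lambda^{N+1})$. Only the bonds leaving $B$ contribute to it, so it is bounded by $CR$ on the disk, and by $CR\epsilon^{(N+1)/2}$ at $\lambda=\epsilon$.

Altogether $\|[H,Q(\epsilon)]\|\le\epsilon^{N/2}$, and therefore

$$
\|n_o(\tau)-n_o\|\le2\epsilon^{1/2}+|\tau|\,\epsilon^{N/2}. \tag{B4}
$$

This proves Eq. (9) for $|\tau|\le W^{(N-1)/2}$, which exceeds $\exp(c\ln^{3/2}W)$. Equation (10) follows from (i). ∎

## Appendix C: Details of the weak potential lines

### 1. Reduction to a chain

Call a segment *regular* if

$$
\sum_{|x|\le\ell+1}\left(\frac1{|\cos\theta_x|}+\frac1{|\sin\theta_{x+1/2}|}\right)<\ell\ln^2\ell.
$$

Some denominator is below $\ell^{-2}$ on a set of $\alpha$ of measure $O(1/\ell)$. Outside this set, the integral of the sum is $O(\ell\ln\ell)$. By Markov's inequality and equidistribution of $\theta_x$, all but a fraction $O(1/\ln\ell)$ of the segments are regular.

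Let $T_\perp$ be the hopping on all bonds that touch a site $(x,\pm1)$ with $|x|\le\ell$. Across each such bond, $u_r-u_q$ is a nonzero constant times $\cos\theta_x$ or $\sin\theta_{x+1/2}$. Let $S_\perp$ be $\epsilon S_1$ restricted to these bonds. On a regular segment, the norms of its terms sum to at most $\zeta=C\epsilon\ell\ln^2\ell$.

Since $[S_\perp,Wu]=-T_\perp$,

$$
\|e^{S_\perp}He^{-S_\perp}-(H-T_\perp)\|\le\|[S_\perp,K]\|+\|[S_\perp,T_\perp]\|\le C\zeta.
$$

The propagators of $H$ and $H-T_\perp$ thus differ in norm by at most $C\zeta(1+|\tau|)$. For $|\tau|\le c\ell$, this is at most $C/\ln^2W$.

Under $H-T_\perp$, the occupations $n_{x,\pm1}$ are exactly conserved. The segment evolves under $H_{\rm line}$, apart from its two end bonds. By the Lieb-Robinson bound for this chain [18], the end bonds change an observable on the central half by at most $C\|Q\|e^{-c\ell}$ for $|\tau|\le c\ell$. This proves Theorem 3(a).

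### 2. Ballistic transport

Under the hypothesis of (b), $H_{\rm line}$ is the clean XXZ chain. Up to a chemical potential, it equals $\sum_xh_x$ with

$$h_x=-\tfrac12(b_x^\dagger b_{x+1}+{\rm h.c.})-\tfrac V2(n_x-n_{x+1})^2.$$

On the infinite chain, the energy current $\mathcal J=\sum_xi[h_x,h_{x+1}]$ is conserved [19]. It is the time derivative of $\sum_xxh_x$.

Place one particle in each of the states $(|4j\rangle+i|4j+1\rangle)/\sqrt2$, for $0\le j<m$, and leave the other sites of the chain empty. No term of $\mathcal J$ touches two of these dimers. In the one-particle sector,

$$\mathcal J=\sum_x\Big(\tfrac i4|x\rangle\langle x+2|+\tfrac{iV}2|x\rangle\langle x+1|+{\rm h.c.}\Big),$$

so $\langle\mathcal J\rangle=-Vm/2$. Since $|\langle h_x\rangle|\le C\langle n_x+n_{x+1}\rangle$, conservation of $\mathcal J$ implies

$$
\frac1m\sum_x|x|\langle n_x(\tau)\rangle\ge c\tau-Cm. \tag{C1}
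$$

Choose $\tau=c_2\ell$ and $m=\lfloor c_3\ell\rfloor$, with $c_2$ small and $c_3$ much smaller. By the Lieb-Robinson bound, restricting the sum to $|x|\le\ell/2$ and the chain to the segment causes an exponentially small error. The restricted observable has norm $O(\ell)$. By part (a), the true dynamics changes its expectation by $O(\ell/\ln^2W)$, which is negligible in Eq. (C1). This proves Theorem 3(b).

### 3. Rows near the line

The derivation of Eq. (B4) also applies at fixed $N$. It remains to show that the excluded values of $\alpha$ have vanishing measure when $\beta$ is fixed by $\cos\phi_0=0$.

For the stated $N$, the box around a site of row $y$ lies strictly on one side of the line. In it, $\cos\phi_{y'}=\pm\sin(y'\omega)$, with a common sign. No factor of $\Phi$ that depends on $\beta$ vanishes, and each $u_r-u_q$ is a nonzero polynomial in $\alpha$.

For $\nu\ne0$, choose $x$ such that the integers $g_{y'}=\nu_{x,y'}-\nu_{x+1,y'}$ are not all zero. At $\sin\theta_{x+1/2}=0$, the polynomial $\Psi_{\nu,k}$ is a nonzero, $\epsilon$-independent multiple of

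$$
\sum_{y'}\frac{g_{y'}}{\sin(y'\omega)}=2i\sum_{y'}\frac{g_{y'}z^{y'}}{z^{2y'}-1}.
$$

The last sum is a rational function of $z$ with integer coefficients. It has a pole at a primitive root of unity of order $2y_*$, where $y_*$ is the largest $|y'|$ with $g_{y'}\neq0$. It is therefore not identically zero, and by (iii) it does not vanish at $z=e^{i\omega}$.

Thus the finitely many $\Psi_{\nu,k}$ have suprema over $\alpha$ that are bounded below independently of $W$. By the Turán-Nazarov inequality, the excluded measure tends to zero as a power of $\epsilon$. Equidistribution of $\theta_x$ proves Theorem 3(c). ∎
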